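\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Equivalent embeddings over fields and discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Der}{Der}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\gen}[1]{R\langle #1\rangle}

\begin{document}

\begin{abstract}
Over any field, two birational embeddings in $\P^n$ of a geometrically reduced variety of dimension at most $n-2$ are Cremona equivalent. More generally, over a field or a discrete valuation ring, an isomorphism between germs of arbitrary subschemes of relative codimension at least two extends to a Cremona transformation that is biregular at the germ. We assume only a bound on inseparability, which is automatic over perfect, global and local fields.
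\end{abstract}

\maketitle

\section*{Introduction}

Take a curve in $\P^3$ parametrized by forms with integer coefficients. Over the complex numbers some Cremona transformation turns it into a line. One may ask whether the transformation can be written over $\mathbb{Q}$, whether it can be reduced modulo a given prime, and whether it can be made biregular at a given point. These are instances of one problem, that of extending an isomorphism between subschemes of $\P^n$ to Zariski neighbourhoods, over a base that is not an algebraically closed field.

Over algebraically closed fields much is known. For closed embeddings in affine spaces of large dimension there are the extension theorems of Kaliman \cite{Ka} and Srinivas \cite{Sr}. Jelonek \cite{Je} extended birational maps between complex projective varieties whose codimension exceeds their dimension. Mella and Polastri \cite{MP} reached the optimal range: over an algebraically closed field, birational embeddings of codimension at least two of an integral variety are Cremona equivalent. A second proof is in \cite{CCMRZ}. Mella then treated divisorial cones in characteristic zero \cite{Me3} and reduced complex schemes \cite{Me4}. These results on Cremona equivalence rest on general projections, and they control the transformation only at generic points.

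We keep the optimal range and let the base be any field, possibly finite or imperfect, or any discrete valuation ring.

\begin{Th}\label{th:main}
Let $R$ be a field or a discrete valuation ring, with residue field $k$. Let $X,Y\subset\P^n_R$ be locally closed subschemes whose fibres over $R$ have dimension at most $n-2$, and let $\varphi:X\to Y$ be an $R$-isomorphism. Let $S\subset X$ be a finite set of points, not necessarily closed, consisting of a single point if $k$ is finite. Assume that
\begin{equation}\tag{$*$}
\dim\Omega_{\kappa(Q)/R}\leq n-1\quad\text{for every $Q\in X$ whose closure meets $S$.}
\end{equation}
Then there is an $R$-isomorphism $\Phi:\mathcal U\to\mathcal V$ between open subsets of $\P^n_R$ such that $S\subset\mathcal U$ and $\Phi=\varphi$ on the scheme $X\cap\mathcal U$.
\end{Th}

The scheme $X$ may be singular, reducible, nonreduced and not flat. The dimension in $(*)$ never exceeds $n$, so the condition excludes only the most inseparable points. It holds in each of the following cases.
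\begin{itemize}
\item[-] The embedding dimension $\dim\Omega_{X/R}\otimes\kappa(P)$ is less than $n$ for all $P\in S$. This follows from semicontinuity.
\item[-] Each residue field $F$ of $\Spec R$ has characteristic $0$, or has characteristic $p$ and $[F:F^p]\leq p$. In the latter case $[\kappa(Q):\kappa(Q)^p]\leq p^{n-2}[F:F^p]\leq p^{n-1}$.
\end{itemize}
Thus $(*)$ is automatic over perfect, global and local fields, and over $\mathbb{Z}_{(p)}$ and $\mathbb{Z}_p$.

For the proof we regard an embedding as an $n$-tuple of generators of a semilocal ring. As in \cite{MP}, we exchange one coordinate at a time. We show that $n-1$ of the coordinates may be replaced by any other generators of the subring they generate, while the last coordinate is left untouched. This is a biregular version, valid over $R$, of the contraction of cones in \cite{Me3}. Next we show that an embedding is equivalent to all embeddings congruent to it modulo a suitable nonzero ideal, and we conclude by noetherian induction. Three consequences deserve to be stated separately.

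\begin{Co}\label{co:main}
\emph{(1)} Let $X$ be an integral variety of dimension $r$ over any field $k$, and let $e=\dim\Omega_{k(X)/k}$. If $n\geq\max(r+2,e+1)$, then any two birational embeddings of $X$ in $\P^n_k$ are Cremona equivalent over $k$. For geometrically reduced $X$ the condition is $n\geq r+2$.

\emph{(2)} Let $X$ be flat and projective over a discrete valuation ring $R$, with geometrically integral fibres of dimension at most $n-2$. For any two embeddings of $X$ in $\P^n_R$ there is a Cremona equivalence between the generic fibres whose reduction is a Cremona equivalence between the closed fibres.

\emph{(3)} Let $k$ be perfect and let $P\in\P^n_k$ be a point of codimension at least two. For every $N$, each $k$-automorphism of $\O_P/\mathfrak m_P^N$ is induced by a Cremona transformation biregular at $P$.
\end{Co}

Section \ref{sec:sharp} shows that the Theorem fails for divisors, for two-dimensional regular bases, and for several points over a finite field. We do not know whether $(*)$ can be dropped. In Corollary \ref{co:main}(1) an embedding exists only if $n\geq e$, so the one case left open there is $n=e\geq r+2$.

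\section{Notations and preliminaries}

We fix $R$ and $k$ as in the Theorem, take $n\geq2$, and put $m=n-1$. All maps are over $R$. For an $R$-algebra $A$ we write $\rad(A)$ for the Jacobson radical and $\Omega_A(\p)=\Omega_{A/R}\otimes\kappa(\p)$. A negative upper bound for a dimension means that the set is empty.

\begin{definition}
A \emph{germ} is the semilocal ring $A$, at finitely many points, of a quasi-projective $R$-scheme with fibres of dimension at most $n-2$. If $k$ is finite we require $A$ to be local. A \emph{model} of $A$ is a projective $R$-scheme having $A$ as its semilocal ring at finitely many points, and in which $\Spec A$ is dense.

For $z\in A^l$ let $\O_z$ be the localization of $R[Z_1,\dots,Z_l]$ at the polynomials $g$ with $g(z)\in A^\times$. Let $\gen{z}\subset A$ be its image under evaluation at $z$. We say that $z$ \emph{generates} $A$ if $\gen{z}=A$. A \emph{frame} is a generating $n$-tuple.
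\end{definition}

Since $\dim R\leq1$, the nonempty fibres of an irreducible $R$-scheme of finite type have the same dimension. Hence the fibres of every model have dimension at most $m-1$, and the subrings $\gen{z}$ are germs. So are the nonzero quotients of $A$. We shall also use the following fact, valid in $A$ and in $\O_z$:
\begin{equation}\label{eq:unit}
\text{if $(a,b)=(1)$, then $a+\epsilon b$ is a unit for some $\epsilon\in R$.}
\end{equation}
Indeed each maximal ideal rules out at most one value of $\epsilon$ in $k$, and there are fewer than $|k|$ maximal ideals. In particular every element is a sum of units.

\begin{definition}
View $x,y\in A^n$ as morphisms $\Spec A\to\A^n_R$. They are \emph{equivalent}, written $x\sim y$, if $y=\Phi\circ x$ for an isomorphism $\Phi$ between open subsets of $\A^n_R$ whose domain contains the image of $x$.
\end{definition}

\begin{remark}\label{rem:moves}
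Equivalent tuples generate the same subring. If $J\subset\rad(A)$ and $x\sim y$ in $A/J$, then the same $\Phi$ gives $y'\sim y$ in $A$ with $y'\equiv x\pmod J$.

Let $a,b,c,d\in\gen{z}$, with $ad-bc$ and $ct+d$ units. Lifting $a,b,c,d$ to $\O_z$ we get
$$(z,t)\sim\Big(z,\frac{at+b}{ct+d}\Big).$$
We call this a \emph{M\"obius move}. Its inverse is again a M\"obius move.
\end{remark}

\begin{definition}
A \emph{function} on a model $\Gamma$ of $A$ is a morphism to $\P^1_R$ from an open neighbourhood of $\Spec A$. The domain is part of the datum. For a geometric point $P:\Spec L\to\Gamma$ put $\Gamma_P=\Gamma\otimes_RL$. If $u$ is defined at $P$, then $D_P(u)\subset\Gamma_P$ is the closed set where $u$ is either undefined or equal to $u(P)$. For a tuple $z$ put $D_P(z)=\bigcap_iD_P(z_i)$, which is $\Gamma_P$ if the tuple is empty. We say that $z$ \emph{isolates} $P$ if $D_P(z)=\{P\}$.
\end{definition}

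We apply these notions to a point of the scheme by choosing a geometric point above it. The residue field of a geometric point is that of its image.

\begin{lemma}\label{le:finite}
Let $z\in A^l$ be given by functions on a model $\Gamma$ that isolate every point of $\Max A$. Then $A$ is finite over $B=\gen{z}$. Suppose that $z$ isolates $\p\in\Spec A$, and let $\q=\p\cap B$. Then:
\begin{itemize}
\item[-] $\p$ is the only prime over $\q$;
\item[-] $\kappa(\p)=\kappa(\q)$ if $dz$ spans $\Omega_{\kappa(\p)/R}$;
\item[-] $A_\p=B_\q$ if $dz$ spans $\Omega_A(\p)$.
\end{itemize}
In particular $z$ generates $A$ if $dz$ spans $\Omega_A(P)$ for all $P\in\Max A$.
\end{lemma}

\begin{proof}
Let $\tilde\Gamma\subset\Gamma\times(\P^1)^l$ be the closure of the graph of $z$. Its geometric fibre over $z(P)$ is contained in $D_P(z)$. The part of $\tilde\Gamma$ over $\Spec\O_z$ is therefore proper with finite closed fibres, hence finite. It contains $\Max A$ and has no other closed points, so it is $\Spec A$.

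The fibre over $\q$ has a single geometric point. Thus $\p$ is its only point and $\kappa(\p)/\kappa(\q)$ is purely inseparable. The first condition on $dz$ makes this extension separable, hence trivial. The second makes the fibre equal to $\Spec\kappa(\q)$, and Nakayama's lemma applies.
\end{proof}

Over a finite field there are no general hyperplanes. As a substitute we use a lemma of B.~H.~Neumann \cite{Ne}: in a group, a coset of a subgroup of finite index is never covered by finitely many cosets of subgroups of infinite index.

\begin{lemma}\label{le:avoid}
Let $\Gamma$ be a model of a germ $B$. There is a regular function $u$ on an affine neighbourhood of $\Spec B$ satisfying any given finite set of conditions of the following two kinds.
\begin{itemize}
\item[(i)] The function $u$ is defined at the generic point of $F$, and $u|_F-u(P)\neq\theta$. Here $P$ is a geometric point of $\Spec B$, the set $F\neq\{P\}$ is irreducible and closed in $\Gamma_P$, and $\theta$ lies in an extension of the function field of $F$. If $F$ is a point and $\kappa(P)$ is finite, we assume $\theta=0$.
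\item[(ii)] $du\notin H$, where $H\subsetneq\Omega_B(\p)$ is an affine subspace. If $\kappa(\p)$ is finite, we assume that the given subspaces do not cover $\Omega_B(\p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an affine open set $\Spec C\subset\Gamma$ containing $\Spec B$ and the images of the generic points of the sets $F$. For a given condition let $\beta$ be the evaluation of $C$ at $P$, or at $\p$. In case (i) let $\alpha\neq\beta$ be the restriction to $F$, and put $E=\ker(\alpha-\beta)$. In case (ii) let $E$ consist of the $u$ with $du$ parallel to $H$. The functions violating the condition form a coset of $E$, or the empty set.

In both cases $E$ is a proper subring of $C$, and $C/E$ embeds $E$-linearly in a vector space on which $E$ acts through $\beta$. If $C/E$ is finite, it follows that $\beta(E)$ is finite. Then $\beta(C)$ is finite, and so is $\alpha(C)$ in case (i).

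A germ has at most one prime $P_0$ with finite residue field. So $E$ has finite index only for conditions at $P_0$, and in case (i) only if $F$ is a point over a closed point with finite residue field. These conditions hold as soon as $u(P_0)$ is a nonzero generator of the field $\kappa(P_0)$, the differential $du$ avoids the given subspaces of $\Omega_B(P_0)$, and $u$ vanishes at the other closed points involved. Since $\Omega_{\kappa(P_0)/R}=0$, the value and the differential at $P_0$ can be prescribed independently. Hence all this holds on a coset of an ideal of finite index. Neumann's lemma takes care of the remaining conditions.
\end{proof}

\begin{remark}\label{rem:general}
Let $z\in B^m$ generate $B$. Fix finitely many geometric points $P$ of $\Spec B$, covering $\Max B$. For each of them fix finitely many closed sets $F\subset\Gamma_P$, including $\Gamma_P$. Choose $u_1,\dots,u_m$ in turn, applying (i) with $\theta=0$ to the components of the intersections already formed. Then
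$$\dim\big((F\cap D_P(u_I))\setminus\{P\}\big)\leq\dim(F\setminus\{P\})-|I|$$
for every subtuple $u_I$.

As $u_i$ takes the place of $z_i$, we can also preserve finitely many statements of the form ``certain $dz_j$, together with some fixed vectors, span a given vector space to which $\Omega_B(\p)$ maps''. Indeed such a statement excludes for $du_i$ at most a subspace not containing $dz_i$, so (ii) applies. We always preserve the fact that $dz$ spans $\Omega_B(\p)$ for $\p\in\Max B$.

We call $u$ a \emph{general replacement} of $z$ \emph{cutting} the sets $F$. It isolates each $P$, and it generates $B$ by Lemma \ref{le:finite}.
\end{remark}

\section{Cylinders and projections}

From now on $A$ is a germ.

\begin{lemma}\label{le:swap}
Let $u\in A^{n-2}$ and $t,t'\in A$ satisfy $\gen{u,t}=\gen{u,t'}$. Then $(u,t,w)\sim(u,t',w)$ for every $w\in A$.
\end{lemma}

\begin{proof}
Write $t'=f(u,t)$ and $t=g(u,t')$, with $f\in\O_{(u,t)}$ and $g\in\O_{(u,t')}$. In the ring $\O_{(u,t,t')}$, with variables $U,T,T'$, consider
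\begin{align*}
a&=T'-f(U,T), & h&=T-g(U,f(U,T)),\\
a'&=T-g(U,T'), & h'&=T'-f(U,g(U,T')).
\end{align*}
There are $\alpha,\beta$ in this ring with $h=a'+\alpha a$ and $h'=a+\beta a'$. Let $\mathcal N\subset\A^n_R$ be a small neighbourhood of the image of $(u,t,t')$. Let $V\subset\mathcal N\times\P^1$ be defined by the vanishing of
$$\lambda a+\mu a'=(\lambda-\alpha\mu)a+\mu h=(\mu-\beta\lambda)a'+\lambda h'.$$

Where $\lambda\neq\alpha\mu$, put $W=\mu/(\lambda-\alpha\mu)$. The equation becomes $T'=f-Wh$, whose right hand side does not involve $T'$. So $(U,T,W)$ identifies this part of $V$ with an open subset of $\A^n_R$. Where $\mu\neq\beta\lambda$ the same holds for $(U,T',W')$, with
$$W'=\frac{\lambda}{\mu-\beta\lambda}=\frac{\alpha W+1}{(1-\alpha\beta)W-\beta}.$$
This M\"obius transformation has determinant $-1$. Let $\gamma$ be its value at $(u,t,t')$, which has coefficients in $\gen{u,t'}$.

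By \eqref{eq:unit}, after adding a constant to $w$ we may assume that the denominator of $\gamma(w)$ is a unit. Since $a$ and $a'$ vanish at $(u,t,t')$, the $A$-point $(u,t,t')$ with $W=w$ lies on $V$, and it lies in both charts. Hence $(u,t,w)\sim(u,t',\gamma(w))$. A M\"obius move leads back to $(u,t',w)$.
\end{proof}

\begin{proposition}\label{pr:cylinder}
Let $z,z'\in A^m$ generate the same subring $B$. Then $(z,w)\sim(z',w)$ for every $w\in A$.
\end{proposition}

\begin{proof}
Write $z\approx z'$ for the conclusion. It holds when the two tuples differ by an automorphism of $\A^m_R$. By Lemma \ref{le:swap} it also holds when they differ in a single entry. Below, $P$ runs over $\Max B$.

Let $\Gamma\subset\P^m_R$ be the model of $B$ given by $z$. By the bound on its fibres, $z$ satisfies a polynomial relation with nonzero reduction over $k$. Replace $z_j$ by $z_j-z_1^{N^{j-1}}$ for $j\geq2$, with $N\gg0$. Then on each fibre the relation has a nonzero constant as leading coefficient in $Z_1$. So we may assume that $\Gamma_P$ does not contain the line through $P$ parallel to the first axis.

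For $1\leq i\leq m$, the set $D_P(z_{i+1},\dots,z_m)$ is the section of $\Gamma_P$ by an $i$-plane containing that line. It therefore has dimension at most $i-1$. Let $u$ be a general replacement of $z$ cutting these sets. By Lemma \ref{le:finite} every tuple $(u_1,\dots,u_i,z_{i+1},\dots,z_m)$ generates $B$, and so $z\approx u$. In the same way $z'\approx u'$, where $u'$ is a general replacement of $z'$ on a model $\Gamma'$.

To compare $u$ and $u'$, let $\Gamma''\subset\Gamma\times\Gamma'$ be the closure of $\Spec B$. The closed subset of $\Gamma_P$ over which the fibres of $\Gamma''_P$ have dimension at least $j$ has dimension at most $m-1-j$. We let $u$ cut these subsets too. Then the preimage of $D_P(u_I)$ in $\Gamma''_P$ has dimension at most $m-1-|I|$ away from $P$. We let $u'$ cut the images in $\Gamma'_P$ of all these preimages. Now any $m$ of the $2m$ functions $u_i,u'_j$ isolate $P$ on $\Gamma''$.

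It remains to pass from $u$ to $u'$ by exchanging one of these functions at a time, in such a way that the differentials always span each $\Omega_B(P)$. If $k$ is infinite, we choose each new differential outside all proper subspaces spanned by earlier ones. Then any $m$ of the $2m$ differentials span. If $k$ is finite, there is only one $P$. At each step we remove a remaining $u_i$. What is left spans a subspace of codimension at most one, and some unused $u'_j$ completes it to a spanning set. In both cases Lemma \ref{le:finite} shows that all the intermediate tuples generate $B$. Hence $u\approx u'$.
\end{proof}

We use this freedom to produce finite projections. Let $(z,t)$ be a frame of $A$ and $\Gamma$ a model of $B=\gen{z}$. The closure of $\Spec A$ in $\Gamma\times\P^1$, embedded by means of $t$, is a model of $A$. We denote it by $\Gamma[t]$.

Call $A$ \emph{exceptional} if $n=2$ and $A$ has a finite residue field. If $n=2$ and $A$ is not exceptional, then all residue fields of $B$ are infinite as well.

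\begin{lemma}\label{le:project}
Assume that $A$ is not exceptional. Let $\Sigma$ be a finite set of points of $\Delta=\Gamma[t]$ lying over $\Spec B$. Then there are a function $t'$ on $\Delta$, obtained from $t$ by M\"obius moves, and a general replacement $(u,s)=(u_1,\dots,u_{m-1},s)$ of $z$, such that $(u,t')$ isolates every point of $\Sigma$. The replacement can be chosen to cut any further given closed sets.

If $dz_1,\dots,dz_{m-1},dt$ span finitely many given quotients of spaces $\Omega_A(\p)$, we can arrange that $du,dt'$ span them too.
\end{lemma}

\begin{proof}
For $P\in\Sigma$ consider the components $F\neq\{P\}$ of $\Delta_P$ of dimension $m-1$. Let $F'\subset\Gamma_P$ be their images. Let $\tau$ be a coordinate on the fibres of $\Gamma\times\P^1$, defined over $\Spec B$ and over the generic points of the sets $F'$. We claim that there is a function $c$ on $\Gamma$, regular at all these points, such that
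$$(\tau+c)|_F\neq(\tau+c)(P)\qquad\text{unless }\tau|_F=\tau(P)=\infty.$$
This is automatic if exactly one of $\tau|_F$ and $\tau(P)$ is infinite, or if $F'=\{P\}$, or if $F$ is a whole fibre. In the other cases it is a condition of type (i) in Lemma \ref{le:avoid}, with $\theta=\tau(P)-\tau|_F$. There $F'$ can be a point only for $n=2$, and then the residue fields are infinite. This proves the claim.

Apply it to $\tau=1/t$, and put $t_1=t/(1+ct)$. By \eqref{eq:unit} we may add a constant to $c$ so that $1+ct\in A^\times$. For each $F$, either $t_1|_F\neq t_1(P)$ or both vanish. Apply the claim again, to $\tau=t_1$. We obtain $t'=t_1+c'$ with $t'|_F\neq t'(P)$ for all $F$.

Thus $D_P(t')\setminus\{P\}$ has dimension at most $m-2$. Let $(u,s)$ cut the image of $D_P(t')$ in $\Gamma_P$. Then $D_P(u,t')$ is contained in the fibre of $\Delta_P\to\Gamma_P$ through $P$, and $t'$ is injective on that fibre.

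For the last assertion, note that $dt_1=(dt-t^2dc)/(1+ct)^2$ and $dt'=dt_1+dc'$. Each spanning condition excludes for $dc$, and then for $dc'$, at most an affine subspace not containing $0$. We conclude by Lemma \ref{le:avoid}(ii) and Remark \ref{rem:general}.
\end{proof}

\begin{lemma}\label{le:except}
Assume that $A$ is exceptional, with closed point $P$, and let $P'=P\cap B$. There is $a\in B$, with $a\equiv1\pmod{P'^2}$, having the following property. If $\lambda$ lies in a high enough power of the maximal ideal of $R$, then $t'=at+\lambda z$ vanishes at every closed point of $\Gamma[t']$ not lying over $P'$.
\end{lemma}

\begin{proof}
All models are finite over $R$. If $R$ is a field they have a single point, and we take $a=1$. Otherwise, any closed point other than $P$ of a model of $A$ is the centre of an extension $v$ of the valuation of $R$ to a field $\kappa(\p)$, with $\p\neq P$. There are finitely many such $v$. Take a regular function on $\Gamma$ that is congruent to $1$ modulo $P'^2$ and vanishes at the other closed points, and let $a$ be a high power of it. Then $v(at)>0$ and $v(\lambda z)>0$ for every $v$ whose centre on $\Gamma$ is not $P'$.
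\end{proof}

For $\p\in\Spec A$ put $\Lambda(\p)=\Omega_A(\p)$ if this space has dimension at most $m$, and $\Lambda(\p)=\Omega_{\kappa(\p)/R}$ otherwise. Condition $(*)$ says that $\dim\Lambda(\p)\leq m$ for all $\p$. It enters the proof only through the next statement.

\begin{proposition}\label{pr:position}
Assume $(*)$, and let $\Sigma$ be either $\Max A$ or a single prime. Every frame is equivalent to a frame $(z,t)$ such that $z$ isolates the points of $\Sigma\cup\Max A$ on some model, and $dz$ spans $\Lambda(\p)$ for all $\p\in\Sigma$.
\end{proposition}

\begin{proof}
Start with a frame $(z,t)$, and suppose first that $A$ is not exceptional. After a linear change, $dz_1,\dots,dz_{m-1},dt$ span $\Lambda(\p)$ for all $\p\in\Sigma$. A permutation suffices if $\Sigma$ is a point. Otherwise $k$ is infinite and we use a general element of $\mathrm{GL}_n(R)$. Lemma \ref{le:project}, applied to $\Sigma\cup\Max A$, and Proposition \ref{pr:cylinder} give
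$$(z,t)\sim(z,t')\sim(u,s,t')\sim(u,t',s).$$
The last frame has the required properties.

Now let $A$ be exceptional, with closed point $P$. Put $q=|k|$, $L=k(z(P))$ and $d=[L:k]$. Let $M\supset k$ be the subfield of $\kappa(P)$ of a given prime index $\ell$. The number of $b\in L$ with $t(P)+b\in M$ is zero if $L\subset M$. Otherwise it is at most $|L\cap M|=q^{d/\ell}$. These numbers add up to less than $q^d$. So, after adding a polynomial in $z$ to $t$, we may assume that $t(P)$ is nonzero and generates $\kappa(P)$ over $k$. After subtracting a polynomial in $t$ from $z$, we have $z(P)=0$. If $dt$ does not span $\Lambda(P)$, we replace $t$ by $t+z$.

Take $t'=at+\lambda z$ as in Lemma \ref{le:except}. The point $P'$ is $k$-rational and $t'(P)\neq0$, so $t'$ isolates $P$ on $\Gamma[t']$. If $\Sigma=\{P\}$ we take $\lambda=0$. If $\Sigma=\{\p\}$ with $\p\neq P$, then $\p$ lies in the generic fibre. This is a finite scheme, embedded in the plane by $(z,at)$. For all but finitely many $\lambda$, the function $t'$ separates its geometric points and $dt'$ spans $\Lambda(\p)$. The frame $(t',z)$ has the required properties.
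\end{proof}

\section{The proof}

We look for a nonzero ideal $J$ such that all frames congruent modulo $J$ to a given one are equivalent to it. When the embedding dimension at a minimal prime is $n$, we find $J$ by approximating formal automorphisms with commutators. This method goes back to Anick \cite{An} and to Anders\'en and Lempert \cite{AL}. The brackets used here involve no division by integers.

\begin{lemma}\label{le:jets}
Let $z\in A^m$ and $C=\O_z$. Let $\O'$ be the localization of $C[W]$ at $1+WC[W]$. Let $Z'_i\in Z_i+W\O'$ and $W'\in W\O'^\times$. For every $N$ there is an automorphism $\psi$ of $\O'$ with $\psi(Z_i)\equiv Z'_i$ and $\psi(W)\equiv W'$ modulo $W^N$.
\end{lemma}

\begin{proof}
For $d\geq1$ let $G_d$ be the group of automorphisms $\psi$ of $\O'$ such that $(\psi-1)(W^j\O')\subset W^{j+d}\O'$ for all $j\geq0$. The operator $\psi-1$ induces a derivation of degree $d$ of the graded ring $C[W]$, which we call the symbol of $\psi$. With $E=W\partial_W$, the derivations of degree $d$ are
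$$W^d(\xi+cE),\qquad\xi\in\Der_R(C)=\textstyle\bigoplus_iC\partial_i,\quad c\in C.$$
The symbol is a homomorphism with kernel $G_{d+1}$. The commutator of elements of $G_1$ and $G_d$ lies in $G_{d+1}$, and its symbol is the bracket of their symbols. We claim that every derivation of degree $d\geq1$ is a symbol.

The automorphism $W\mapsto W/(1-cW)$ has symbol $cWE$. For $\mu\in C^\times$ let $\rho_\mu$ be the automorphism $W\mapsto\mu W$. The conjugate by $\rho_\mu$ of $Z_i\mapsto Z_i+W$ has symbol $W(\mu\partial_i+cE)$, for some $c$. Since $C$ is additively generated by its units, the claim holds for $d=1$. To pass from $d$ to $d+1$ we use
$$[W\xi,\,cW^dE]=W^{d+1}\big(\xi(c)E-c\,\xi\big).$$
The choice $c=1$ gives all the derivations $W^{d+1}\xi$. The choice $c=Z_1$, $\xi=b\partial_1$ then gives $bW^{d+1}E$. This proves the claim.

The elements $Z',W'$ define an automorphism of the completion $C[[W]]$. After composing it with some $\rho_\mu$, it induces the identity on the graded ring. We then cancel its successive symbols by elements of $G_1,\dots,G_{N-1}$.
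\end{proof}

\begin{proposition}\label{pr:nilpotent}
Let $x=(z,t)$ be a frame with $A$ finite over $B=\gen{z}$. Let $\p$ be a minimal prime with $\dim\Omega_A(\p)=n$. Assume that $\p$ is the only prime over $\q=\p\cap B$, and that $\kappa(\p)=\kappa(\q)$. Then there is a nilpotent ideal $J\neq0$ such that every frame $y\equiv x\pmod J$ is equivalent to $x$.
\end{proposition}

\begin{proof}
The ring $A\otimes_BB_\q=A_\p$ is artinian with residue field $\kappa(\q)$. So there are $s\in B\setminus\q$ and $b\in B$ such that $st-b$ is nilpotent. Multiplying both by an element of $B\setminus\q$, we may assume that $s$ lies in every maximal ideal of $A$ different from $\p$. Put $w=s(st-b)$.

Since $dx$ is a basis of $\Omega_A(\p)$, we have $dw\neq0$ in this space. Hence $w\neq0$ in $A_\p$. Since $A=B[t]$ is finite over $B$ and $s^2t\in B[w]$, we have $s^MA\subset B[w]$ for some $M$. We take $J=s^{M+5}wA$.

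Lift $s,b$ to $\sigma,\beta\in\O_z$. In $\O=\O_x$, with variables $Z,T$, put $W=\sigma^2T-\sigma\beta$. This identifies $\O'=\O_{(z,w)}$, which is the ring of Lemma \ref{le:jets}, with a subring of $\O$ having the same fraction field.

Let $y\equiv x\pmod J$ be a frame. It is the value at $x$ of a tuple $(Z',T')$ such that $Z_i'-Z_i$ and $T'-T$ lie in $\sigma^5W\O'$. Put
$$\sigma'=\sigma(Z'),\qquad W'=\sigma'^2T'-\sigma'\beta(Z').$$
As $\sigma^2T\in\O'$, we have $W'=\mu W$ with $\mu\in1+\sigma^3\O'$. The value of $\mu$ lies in no maximal ideal different from $\p$. If it lay in $\p$, the value of $W'$ would lie in $\p^2$. But the differential of that value has a nonzero coefficient on $dy_n$ in the basis $dy$ of $\Omega_A(\p)$. Therefore $\mu$ is a unit.

Choose $N\geq4$ with $w^{N-2}=0$. Let $\psi$ be given by Lemma \ref{le:jets}, and extend it to the fraction field. On $\O'$, both $\psi$ and $\psi^{-1}$ are the identity modulo the ideal $(\sigma^3W,W^N)$. This ideal is contained in $\sigma^3W\O$, because $\sigma$ divides $W$ in $\O$. Hence
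$$\psi^{\pm1}(\sigma)\in\sigma(1+W\O),\qquad\psi^{\pm1}(\sigma^2T)\in\sigma^2(T+W\O).$$
It follows that $\psi^{\pm1}(T)\in T+W\O$. Since $W\in\rad(\O)$, the map $\psi$ is an automorphism of $\O$.

Comparing $\psi(W)$ with $W'$, we get $\sigma'^2(\psi(T)-T')\in W^N\O$. Since $\sigma'/\sigma$ is a unit, this gives $\psi(T)\equiv T'$ modulo $W^{N-2}\O$. So the value of $(\psi(Z),\psi(T))$ at $x$ is $y$.
\end{proof}

When the embedding dimension at a minimal prime is smaller than $n$, we use the conductor of a projection.

\begin{proposition}\label{pr:conductor}
Let $x=(z,t)$ be a frame such that $z$ isolates the points of $\Max A$ on some model. Let $I\subset\rad(A)$ be an ideal of $A$ contained in $B=\gen{z}$, and put $J=I^2$. Then every frame $y\equiv x\pmod J$ is equivalent to $x$.
\end{proposition}

\begin{proof}
Write $y=(z',y_n)$ and $B'=\gen{z'}$. We have $B'+J=B$ and $J\subset\rad(B)^2$. Moreover $A$ is finite over $B$, so $A/J$ is finite over $B'$. The ring $B'$ may be smaller than $B$, because $A$ need not be finite over it. We are going to modify $y$ so that it is.

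Let $\Gamma$ be a model of $B'$ and $\Delta=\Gamma[y_n]$. Let $\Sigma\subset\Delta$ be the union of the fibres of $\Delta\to\Gamma$ through the points $P\in\Max A$. By Nakayama's lemma, $P\cap B'$ generates the maximal ideal of $B_{P\cap B}$. So the fibre through $P$, which is a closed subscheme of a projective line, has a finite dimensional local ring at $P$. Hence $\Sigma$ is finite.

Put $\Sigma^0=\Sigma\setminus V(J)$. The set $V(J)\subset\Spec A$ is closed in the part of $\Delta$ over $\Spec B'$, because $A/J$ is finite over $B'$. So its closure $\overline{V(J)}$ does not meet $\Sigma^0$.

\smallskip
\emph{Step 1.} We find $t'$, obtained from $y_n$ by M\"obius moves, and generators $(u,s)$ of $B'$ with the following properties. They hold after a modification of $\Delta$ that changes nothing over $\Spec B'$.
\begin{itemize}
\item[(a)] The map $\pi=(u,t'):\Delta\to(\P^1)^m$ is a morphism, and $\pi(\Sigma^0)\cap\pi(\overline{V(J)})=\emptyset$.
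\item[(b)] For $P\in\Max A$ the set $D_P(u)\subset\Delta_P$ is finite. On it $s$ is defined and finite, and takes the value $s(P)$ only at points over $\Sigma$.
\end{itemize}

If $A$ is not exceptional, apply Lemma \ref{le:project} to $\Sigma$. We let $(u,s)$ also cut the locus of $\Gamma_P$ over which $\Delta_P$ has one-dimensional fibres. This locus has dimension at most $m-2$, so $D_P(u)$ is finite. The rest of (b) holds because $(u,s)$ isolates $P$ on $\Gamma$. Likewise $t'$ is defined on $D_P(u)$, because $(u,t')$ isolates $P$. Hence replacing $\Delta$ by the closure of the graph of $(u,t')$ can only shrink $D_P(u)$. Now (a) holds, since $\pi$ isolates the points of $\Sigma^0$.

If $A$ is exceptional, then $u$ is empty, and any general replacement $s$ of $z'$ satisfies (b). By Lemma \ref{le:finite} the rings $A$, $B$ and $B'$ have the same residue field. So after subtracting an element of $B'$ we may assume that $y_n(P)=0$. Apply Lemma \ref{le:except} with $\lambda=0$, and take $\Delta=\Gamma[t']$. Then $t'$ vanishes at all closed points of $\overline{V(J)}$, and at no point of $\Sigma^0$. This gives (a).

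\smallskip
\emph{Step 2.} We move $\Sigma^0$ away. Let $\mathcal F\supset\Sigma$ be the finite set of points of $\Delta$ lying under the sets $D_P(u)$. Let $\O$ be the semilocal ring of $(\P^1)^m$ at $\pi(\mathcal F)$, and let $\mathcal J$ be the kernel of $\O\to A/J$. By (a), $\mathcal J$ is contained in none of the primes $\pi(\Sigma^0)$.

If $k$ is infinite, choose $f\in\mathcal J$ vanishing at no point of $\pi(\Sigma^0)$. Put $\phi=\lambda f$, with $\lambda\in R^\times$ general.

If $k$ is finite, there is only one $P$. The points of $\pi(\mathcal F)$ are then closed points of a single fibre of $(\P^1)^m\to(\P^1)^{m-1}$, so they are all maximal ideals of $\O$. Choose $f\in\mathcal J$ equal to $1$ on $\pi(\Sigma^0)$ and to $0$ on the rest of $\pi(\mathcal F)$. Put $\phi=f/(1-f)$.

In both cases let $s'=s+\phi(u,t')$. Then $s'\equiv s\pmod J$, and $(u,s,t')\sim(u,s',t')$ by a M\"obius move. By (b), the function $s'$ is defined on $D_P(u)$. Let $Q\in D_P(u)$ satisfy $s'(Q)=s'(P)$. The choice of $\phi$ forces $s(Q)=s(P)$, and it excludes the points over $\Sigma^0$. Thus $Q$ and $P$ are geometric points of $A/J$ that agree on $B'$, hence on $B$. Since $z$ isolates $P$, we get $Q=P$.

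By Lemma \ref{le:finite}, the ring $A$ is finite over $B''=\gen{u,s'}\subset B$. Hence so is $B$. We also have $B''+\rad(B)^2=B$. Nakayama's lemma gives first $\rad(B'')B=\rad(B)$, and then $B''=B$. Using M\"obius moves, Proposition \ref{pr:cylinder}, and the fact that $y_n-t\in B$, we conclude that
\[
y\sim(z',t')\sim(u,s,t')\sim(u,s',t')\sim(z,t')\sim(z,y_n)\sim x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
After projective changes of coordinates, $S$ and $\varphi(S)$ lie in $\A^n_R$. Let $A$ be the semilocal ring of $X$ at $S$. The coordinates on $X$, and the pullbacks of the coordinates on $Y$, are two frames $x,y$ of $A$. An equivalence between them restricts to $\varphi$ near $S$.

So it suffices to prove that all frames of a germ $A$ satisfying $(*)$ are equivalent. By noetherian induction we may assume this for $A/J$, for every ideal $0\neq J\subset\rad(A)$.

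Suppose first that $\dim\Omega_A(P)\leq m$ for all $P\in\Max A$. By Proposition \ref{pr:position} and Lemma \ref{le:finite}, we have $x\sim(z,t)$ and $y\sim(z',t')$, where both $z$ and $z'$ generate $A$. Then M\"obius moves and Proposition \ref{pr:cylinder} give
$$(z,t)\sim(z,0)\sim(z',0)\sim(z',t').$$

Otherwise choose $P\in\Max A$ with $\dim\Omega_A(P)=n$, and a minimal prime $\p\subset P$. We may assume that $x=(z,t)$ is as in Proposition \ref{pr:position}, with $\Sigma=\{\p\}$. Put $B=\gen{z}$.

If $\dim\Omega_A(\p)=n$, then Proposition \ref{pr:nilpotent} applies, by Lemma \ref{le:finite}. If $\dim\Omega_A(\p)\leq m$, then $\p$ is not maximal, and Lemma \ref{le:finite} shows that the conductor $\mathfrak c=\{b\in B: bA\subset B\}$ is not contained in $\p$. Hence $I=\mathfrak c\cap\rad(A)$ is not contained in $\p$, and Proposition \ref{pr:conductor} applies with $I^2\neq0$.

In either case there is an ideal $0\neq J\subset\rad(A)$ such that all frames congruent to $x$ modulo $J$ are equivalent to $x$. By the induction hypothesis and Remark \ref{rem:moves}, $y$ is equivalent to such a frame.
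\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
For (1), take $S$ to be the generic point of $X$. For (2), take the generic point of the closed fibre, where $X$ is smooth over $R$. For (3), apply the Theorem at $P$ to a subscheme with local ring $\O_P/\mathfrak m_P^N$. The given automorphism spreads out to an isomorphism between two of its open subschemes.
\end{proof}

\section{Inequivalent embeddings}\label{sec:sharp}

The bound $n-2$ cannot be raised, even over $\mathbb C$. A rational plane curve of degree at least $6$ with only nodes is not Cremona equivalent to a line \cite[\S3]{MP}.

The restriction on $S$ over finite fields cannot simply be omitted either. Let $q=2^a\geq4$. A plane Cremona transformation over $\mathbb F_q$ that is biregular at all rational points permutes them evenly \cite{GLU,ALNZ}. So a transposition of $X=Y=S=\P^2(\mathbb F_q)$ does not extend.

Finally, the base cannot have larger dimension. Over such a base the closure of $X$ may contain a divisor of the closed fibre, and this divisor can be an obstruction.

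\begin{lemma}
The statement of Theorem \ref{th:main} is false for $R=\mathbb C[t_1,t_2]_{(t_1,t_2)}$ and $n=2$, even when $X$ is \'etale over $R$.
\end{lemma}

\begin{proof}
Let $F=x_1^3+x_2^3-1$, and let $\bar X\subset\A^2_R$ be given by $t_1=x_1F$ and $t_2=x_2F$. This scheme is integral. Its closed fibre consists of the origin $P$ and the genus one curve $C=(F=0)$. It is \'etale over $R$ at $P$. By the local structure of \'etale maps, a neighbourhood $X$ of $P$ is isomorphic to an open subscheme $Y$ of some $\bar Y\subset\A^1_R\subset\P^2_R$ that is finite over $R$.

Suppose that $\Phi$ extends this isomorphism and is biregular at $P$. Represent $\Phi$ and $\Phi^{-1}$ by triples $f,g$ of coprime forms over $R$. Then $g\circ f=h\cdot\mathrm{id}$ for a form $h$ with $h(P)\neq0$, and $\Phi$ is defined and injective on $(h\neq0)$.

The geometric generic fibre of $(h=0)$ consists of curves contracted by $\Phi$, and these are rational. The closed fibre is a specialization of it, so its components are rational too. Hence $h$ does not vanish identically on $C$. Since $\bar X$ is irreducible, $\Phi$ maps $\bar X\cap(h\neq0)$ into $\bar Y$. This gives an injection of a dense open subset of $C$ into the finite closed fibre of $\bar Y$, which is impossible.
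\end{proof}

Condition $(*)$ is the one hypothesis for which we have no counterexample. The first case not covered is that of two points of the plane over $k=\mathbb F_p(a,b)$ with residue field $k(a^{1/p},b^{1/p})$.

\begin{thebibliography}{CCMRZ}

\bibitem[AL]{AL} E. Anders\'en, L. Lempert, \emph{On the group of holomorphic automorphisms of $\mathbb C^n$}, Invent. Math. 110 (1992), 371--388.

\bibitem[An]{An} D. J. Anick, \emph{Limits of tame automorphisms of $k[x_1,\dots,x_N]$}, J. Algebra 82 (1983), 459--468.

\bibitem[ALNZ]{ALNZ} S. Asgarli, K.-W. Lai, M. Nakahara, S. Zimmermann, \emph{Bijective Cremona transformations of the plane}, Selecta Math. 28 (2022).

\bibitem[CCMRZ]{CCMRZ} C. Ciliberto, M. A. Cueto, M. Mella, K. Ranestad, P. Zwiernik, \emph{Cremona linearizations of some classical varieties}, arXiv:1403.1814.

\bibitem[GLU]{GLU} A. Genevois, A. Lonjou, C. Urech, \emph{Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes}, arXiv:2110.14605.

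\bibitem[Je]{Je} Z. Jelonek, \emph{The extension of regular and rational embeddings}, Math. Ann. 277 (1987), 113--120.

\bibitem[Ka]{Ka} S. Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. 113 (1991), 325--334.

\bibitem[Me1]{Me3} M. Mella, \emph{Equivalent birational embeddings III: cones}, arXiv:1407.8075.

\bibitem[Me2]{Me4} M. Mella, \emph{Equivalent birational embedding IV: reduced varieties}, Rend. Circ. Mat. Palermo (2023), arXiv:2203.15645.

\bibitem[MP]{MP} M. Mella, E. Polastri, \emph{Equivalent birational embeddings}, Bull. Lond. Math. Soc. 41 (2009), 89--93.

\bibitem[Ne]{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem[Sr]{Sr} V. Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. 289 (1991), 125--132.

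\end{thebibliography}

\end{document}
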